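\documentclass[12pt]{amsart}

\title[Sharp conformal dimension bounds]{Sharp bounds for spaces and groups with conformal dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10; Secondary 20F67, 28A78, 51F99.}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\del}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\dimC}{\dim_{\mathcal{C}}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\newcommand{\dimAR}{\dim_{\mathcal{AR}}}
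\newcommand{\bb}{b_1^{(2)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\begin{abstract}
We prove that a complete, $L$-annularly linearly connected metric space of packing dimension at most $D$ has conformal dimension at least $D/(D-\sig)$, where $1/\sig=\log_2(2L^2+2)$. This weakens the doubling hypothesis in a theorem of Mackay and gives an explicit, asymptotically optimal constant. Finite Hausdorff dimension does not suffice. We also complete the classification of hyperbolic groups of conformal dimension one, by removing the assumption on $2$-torsion from a result of Carrasco and Mackay.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Pansu's \emph{conformal dimension} $\dimC(X)$ measures how far the Hausdorff dimension of a metric space $X$ can be lowered by a quasi-symmetric change of metric~\cite{Pan89}. It is at least one when $X$ is connected and is not a point, and a basic problem is to decide when it is larger, and by how much.

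Mackay~\cite[Theorem 1.1]{Mac10} showed that a complete, $N$-doubling, $L$-annularly linearly connected space has conformal dimension at least some $C>1$ depending on $L$ and $N$. (See Section~\ref{sec-back} for definitions.) His constant comes from a compactness argument, which gives no value for it. We prove an explicit bound under a weaker hypothesis.

\begin{thm}\label{thm-main}
Let $X$ be a complete, $L$-annularly linearly connected metric space with packing dimension at most $D<\infty$. Then
\[
\dimC(X)\geq 1+\frac{\sig}{D-\sig},\qquad\text{where } \sig=\frac{1}{\log_2(2L^2+2)}.
\]
If $X$ is $N$-doubling, one may take $D=\log_2N$.
\end{thm}

The bound is asymptotically optimal, including its leading constant. Let $C(L,N)$ be the best constant in Mackay's theorem, that is, the infimum of $\dimC(X)$ over all spaces satisfying its hypotheses.

\begin{thm}\label{thm-sharp}
As $N\to\infty$ we have, uniformly in $L\geq2$,
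\[
\frac{1}{\log_2(2L^2+2)}\leq \big(C(L,N)-1\big)\log_2N\leq\frac{1+o(1)}{\log_2(2L^2)}.
\]
In particular, $C(L,N)-1\sim(2\log_2L\,\log_2N)^{-1}$ as $L,N\to\infty$.
\end{thm}

The hypothesis on the size of $X$ cannot be dropped, nor can packing dimension be replaced by Hausdorff dimension.

\begin{thm}\label{thm-counter}
There is a compact, annularly linearly connected metric space with Hausdorff dimension less than two and conformal dimension one.
\end{thm}

Mackay's application was to a hyperbolic group $G$ whose boundary $\bdry G$ is connected and has no local cut points: in that case $\dimC(\bdry G)>1$. Bonk and Kleiner had asked for a description of all hyperbolic groups of conformal dimension one \cite[Question 6.1]{BK05a}. Following work of Carrasco~\cite{Car14}, Carrasco and Mackay gave the answer for groups without $2$-torsion~\cite[Corollary 1.2]{CM22}. They split the group repeatedly over elementary (finite or two-ended) subgroups. The restriction on torsion is needed to know that this process stops, by the strong accessibility theorem of Louder and Touikan~\cite{LT17}, which covers hyperbolic groups that are virtually without $2$-torsion. We remove the restriction.

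\begin{thm}\label{thm-groups}
Let $G$ be any hyperbolic group. Then $\dimC(\bdry G)=1$ if and only if $G$ is not virtually free and has a finite hierarchy over elementary subgroups whose terminal groups are elementary or virtually Fuchsian.
\end{thm}

The new ingredient is an accessibility theorem that allows arbitrary torsion.

\begin{thm}\label{thm-access}
Let $G$ be a hyperbolic group with $\dimC(\bdry G)<2$. Then $G$ has a finite hierarchy over elementary subgroups in which each terminal group is finite, is virtually Fuchsian, or has connected boundary with no local cut points.
\end{thm}

So below dimension two, Mackay's criterion for groups has a converse.

\begin{cor}\label{cor-converse}
If $G$ is hyperbolic and $1<\dimC(\bdry G)<2$, then $G$ has a quasiconvex subgroup $H$ such that $\bdry H$ is connected, has no local cut points, and satisfies $\dimC(\bdry H)=\dimC(\bdry G)$.
\end{cor}

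Two matters are not settled here. For fixed $L$, Theorem~\ref{thm-sharp} leaves the gap between $2L^2$ and $2L^2+2$. We also do not prove strong accessibility for groups with $2$-torsion whose conformal dimension is two or more.

\subsection*{Outline of proof}
The argument of \cite{Mac10} builds a Cantor set of arcs. We work instead with the sets that such arcs would have to cross. In an annularly linearly connected space, a minimal separating set has no small isolated pieces, because a path could go around them. It is therefore uniformly perfect, and in Section~\ref{sec-sep} we deduce that its Hausdorff dimension is at least $\sig$.

Minimal separating sets were used in a similar way by Lazarovich, Margolis and Mj \cite[Section 4]{LMM23}, to show that separators are large in group boundaries without local cut points; see also \cite{BGT26}. That uniformly perfect sets have positive dimension is classical~\cite{JV96}. What we need is a version for general complete spaces with the right exponent.

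In Section~\ref{sec-lower} we show that if a quasi-symmetrically equivalent metric has dimension close to one, then almost all of its spheres have small dimension in the original metric. Spheres separate, so Theorem~\ref{thm-main} follows. This step is dual to the lemma of Pansu and Bourdon \cite[Lemma 1.6]{Bou95} used in \cite{Mac10}, and it rests on the same application of H\"older's inequality. The examples for Theorems~\ref{thm-sharp} and~\ref{thm-counter}, in Section~\ref{sec-examples}, are variations on Laakso's spaces~\cite{Laa00}.

Section~\ref{sec-groups} treats groups. The first $\ell^2$-Betti number cannot increase down a hierarchy. When the conformal dimension is less than two, we show that this number bounds the volume of the convex core of every one-ended quasiconvex subgroup. A hierarchy therefore contains only finitely many conjugacy classes of such subgroups, and this forces it to stop. The functions of finite energy that we use come from Bourdon and Pajot~\cite{BP03}. Von Neumann dimension was applied to accessibility over finite groups by Linnell~\cite{Lin83}.

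\section{Background}\label{sec-back}

\subsection{Metric spaces}
Connected metric spaces are assumed to have more than one point. We write $B(p,r)$ for an open ball and $A(p,r,R)=\{x:r\leq d(p,x)\leq R\}$ for a closed annulus. A space is \emph{$N$-doubling} if each ball is covered by $N$ balls of half its radius.

A metric $d'$ on $X$ is \emph{quasi-symmetrically equivalent} to $d$ if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\leq t\,d(x,z)$ implies $d'(x,y)\leq\eta(t)d'(x,z)$. The conformal dimension $\dimC(X)$ is the infimum of the Hausdorff dimensions $\dimH(X,d')$ of such metrics. Restricting to Ahlfors regular metrics $d'$ defines $\dimAR(X)\geq\dimC(X)$. We refer to \cite{Hei01} for the basic theory.

The \emph{packing dimension} of $X$ is the infimum of those $\gamma$ for which $X$ is a countable union of sets $E$ with the following property:
\begin{equation}\label{eq-box}
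\text{$r$-separated subsets of $E$ have at most $C_E\,r^{-\gamma}$ points, for $r\leq1$.}
\end{equation}
It is at least $\dimH(X)$, and at most $\log_2N$ if $X$ is $N$-doubling.

\begin{defn}[\cite{Mac10}]
A connected metric space is \emph{$L$-annularly linearly connected}, where $L\geq1$, if for all $p$ and $r>0$, any two points of $A(p,r,2r)$ are joined by an arc in $A(p,r/L,2Lr)$.
\end{defn}

It makes no difference if we use paths in place of arcs. In such a space, suppose $d(p,x)=r>0$. By connectedness there are points $x_j$ with $x_0=x$ and $d(p,x_j)=2^{-j}r$. Joining consecutive points gives a path from $x$ to $p$ that stays within $Lr$ of $p$. Hence the components of an open set are open.

A closed set $S$ \emph{separates} $a$ from $b$ if these points lie in different components of $X\setminus S$.

\subsection{Hyperbolic groups}
A \emph{splitting} is a decomposition as a finite graph of groups. A \emph{hierarchy} for $G$ over elementary subgroups is a rooted tree of groups with root $G$, in which the children of each non-terminal group are the vertex groups of a splitting with elementary edge groups. A hyperbolic group is \emph{virtually Fuchsian} when its boundary is a circle.

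Boundaries carry visual metrics. If $H$ is quasiconvex in $G$, then $H$ is hyperbolic and its limit set is a quasi-symmetric copy of $\bdry H$, so $\dimC(\bdry H)\leq\dimC(\bdry G)$. We use the following results about a hyperbolic group $G$. None of them restricts torsion.

\begin{enumerate}
\item[(G1)] $G$ has a splitting with finite edge groups and with finite or one-ended vertex groups \cite{Sta68,Dun85}.
\item[(G2)] The vertex groups of a splitting of $G$ over elementary subgroups are quasiconvex. If $G$ is one-ended and not virtually Fuchsian, and $\bdry G$ has a local cut point, then $G$ splits non-trivially over a two-ended subgroup \cite[Proposition 1.2, Theorem 6.2]{Bow98}.
\item[(G3)] If $\bdry G$ is connected and has no local cut points, then it is compact, doubling and annularly linearly connected \cite[proof of Corollary 1.2]{Mac10}.
\item[(G4)] If $G$ is one-ended, then $\dimC(\bdry G)=\dimAR(\bdry G)$. Eriksson-Bique \cite{EB24} proves this equality for compact, connected, locally connected, approximately self-similar spaces. The boundary is such a space by \cite[Proposition 4]{BK05b} and \cite[Proposition 3.3]{BoK13}.
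\item[(G5)] If $G$ is not virtually free and splits over elementary subgroups, then $\dimAR(\bdry G)$ is the maximum of $1$ and the numbers $\dimAR(\bdry G_v)$, for $G_v$ an infinite vertex group \cite[Theorem 1.1]{CM22}. Virtually free groups have conformal dimension zero.
\end{enumerate}

\subsection{The first $\ell^2$-Betti number}
Our reference is \cite[Chapters 1 and 6]{Luc02}. Let a finitely presented group $H$ act freely and cocompactly on a connected oriented graph $Y$ with edge set $E(Y)$. For a function $f$ on the vertices, let $\nabla f(e)$ be its increment along $e$. Let $\CD\subset\ell^2(E(Y))$ consist of all square summable gradients, and let $\CD_0$ be the closure of the gradients of finitely supported functions.

The graph $Y$ is the $1$-skeleton of a simply connected, free, cocompact $H$-complex, whose first reduced $\ell^2$-cohomology is $\CD/\CD_0$. So if $P$ is the orthogonal projection of $\ell^2(E(Y))$ onto $\CD\cap\CD_0^\perp$, then
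\begin{equation}\label{eq-trace}
\bb(H)=\sum_{e\in H\backslash E(Y)}\|P1_e\|^2<\infty.
\end{equation}

If $H$ splits over elementary subgroups, with vertex groups $H_v$, then
\begin{equation}\label{eq-mono}
\sum_v\bb(H_v)\leq\bb(H).
\end{equation}
To see this, take the Mayer--Vietoris sequence with coefficients in the group von Neumann algebra $\mathcal N$ of $H$:
\[
\bigoplus_eH_1(H_e;\mathcal N)\to\bigoplus_vH_1(H_v;\mathcal N)\to H_1(H;\mathcal N).
\]
For $K\leq H$ the module $H_1(K;\mathcal N)$ has dimension $\bb(K)$, which is zero when $K$ is elementary. Additivity of dimension gives \eqref{eq-mono}.

\section{Measuring separating sets}\label{sec-sep}

We first find a uniformly perfect subset of any separating set.

\begin{lem}\label{lem-minimal}
Let $X$ be $L$-annularly linearly connected, and let the closed set $S$ separate $a$ from $b$. There are a non-empty closed set $S'\subset S$ and $r_0>0$ such that $S'$ meets $A(p,r,2L^2r)$ whenever $p\in S'$ and $0<r\leq r_0$.
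\end{lem}

\begin{proof}
Let $V$ be the component of $X\setminus S$ containing $a$. It is open, $\partial V\subset S$, and $b\notin\overline V$. Let $W$ be the component of $X\setminus\overline V$ containing $b$, and set $S'=\partial W$. Then $S'\subset\partial V\subset S$, and $S'$ is non-empty because $X$ is connected. Let $r_0=\dist(S,\{a,b\})/L$.

Take $p\in S'$ and $r\leq r_0$. Each of the connected sets $V$ and $W$ contains points arbitrarily close to $p$, and a point at distance at least $Lr$ from $p$. So there are $x\in V$ and $y\in W$ at distance exactly $Lr$ from $p$. They are joined by an arc in $A(p,r,2L^2r)$. As $x\notin W$, this arc meets $\partial W$.
\end{proof}

The next lemma is the only place where completeness is needed. It requires neither doubling nor local compactness.

\begin{lem}\label{lem-perfect}
Let $S$ be a non-empty complete metric space, and let $K>1$ and $r_0>0$. Suppose that for all $p\in S$ and $0<r\leq r_0$ there is $p'\in S$ with $r<d(p,p')\leq Kr$. Then $\dimH(S)\geq 1/\log_2(K+2)$.
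\end{lem}

\begin{proof}
Let $s=1/\log_2(K+2)<1$. The function $x\mapsto(1+x^s)^{1/s}$ is concave, and takes the values $1$ and $K+2$ at $0$ and $1$. So it is at least $1+(K+1)x$ on $[0,1]$. By scaling,
\begin{equation}\label{eq-merge}
a+b+K\min\{a,b\}\leq(a^s+b^s)^{1/s}\qquad\text{for all }a,b>0.
\end{equation}

Suppose that $\CH^s(S)=0$. Then $S$ has a countable cover by non-empty open sets $U_i$, $i\in I$, and there are positive numbers $a_i\geq\diam U_i$ with $\sum a_i^s\leq r_0^s$. For $J\subset I$ put
\[
U_J=\bigcup_{i\in J}U_i,\qquad a_J=\Big(\sum_{i\in J}a_i^s\Big)^{1/s}\leq r_0.
\]
Call a partition of $I$ \emph{admissible} if $\diam U_J\leq a_J$ for each of its parts $J$. The partition into singletons is admissible. So is the join of a chain of admissible partitions, since two indices in one part of the join already lie in one part of some member of the chain. By Zorn's lemma there is an admissible partition with no strictly coarser admissible partition. Its distinct parts $J,J'$ satisfy
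\begin{equation}\label{eq-gap}
\dist(U_J,U_{J'})>K\min\{a_J,a_{J'}\},
\end{equation}
for otherwise \eqref{eq-merge} would allow us to merge them. In particular, the open sets $U_J$ are disjoint.

Choose a part $J_1$ and a point $p_1\in U_{J_1}$. Given $p_n\in U_{J_n}$, choose $p_{n+1}$ with $a_{J_n}<d(p_n,p_{n+1})\leq Ka_{J_n}$. It lies in $U_{J_{n+1}}$ for a part $J_{n+1}\neq J_n$, and \eqref{eq-gap} forces $a_{J_{n+1}}<a_{J_n}$. Thus the parts $J_n$ are all distinct, and
\[
\sum_na_{J_n}\leq r_0^{1-s}\sum_na_{J_n}^s\leq r_0.
\]
The sequence $(p_n)$ is therefore Cauchy. Its limit lies in some open set $U_J$, so $J_n=J$ for all large $n$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-sep}
In a complete, $L$-annularly linearly connected space, every closed set that separates two points has Hausdorff dimension at least $1/\log_2(2L^2+2)$.
\end{prop}

\begin{proof}
For each $K>2L^2$, the set $S'$ of Lemma~\ref{lem-minimal} satisfies the hypothesis of Lemma~\ref{lem-perfect} at small scales: use the annulus $A(p,Kr/(2L^2),Kr)$. Now let $K$ decrease to $2L^2$.
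\end{proof}

\section{From separating sets to conformal dimension}\label{sec-lower}

The results of this section hold for arbitrary metric spaces.

\begin{prop}\label{prop-level}
Suppose $(X,d)$ has packing dimension at most $D<\infty$, and $d'$ is quasi-symmetrically equivalent to $d$. Let
\[
q>\max\{1,\dimH(X,d')\}\qquad\text{and}\qquad s>D(1-1/q).
\]
If $u:(X,d')\to\RR$ is $1$-Lipschitz, then $\CH^s(u^{-1}(t),d)=0$ for almost every $t$.
\end{prop}

\begin{proof}
Balls and diameters refer to $d$ unless marked with a prime. Let $q'=q/(q-1)$, and choose $\gamma$ with $D<\gamma<sq'$. It is enough to consider $E\cap u^{-1}(t)$ for a set $E$ satisfying \eqref{eq-box}. Such a set is bounded. Grouping radii dyadically shows that there is $M<\infty$ with
\begin{equation}\label{eq-pack}
\sum_i r_i^{sq'}\leq M
\end{equation}
for every disjoint family of balls $B(x_i,r_i)$ with $x_i\in E$ and $r_i\leq2\diam E$.

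Given $\eps>0$, cover $E$ by countably many sets $E_i\subset E$ with $\sum(\diam'E_i)^q<\eps$. Discard those with at most one point; this loses only a countable set. For the others, pick $x_i\in E_i$, and put $r_i=2\diam E_i$ and $B_i=B(x_i,r_i)\supset E_i$.

Some point of $E_i$ is at distance at least $r_i/6$ from $x_i$. By quasi-symmetry, all of $5B_i$ is then within $d'$-distance $\eta(30)\diam'E_i$ of $x_i$. So $u(5B_i)$ lies in an interval $I_i$ of length $2\eta(30)\diam'E_i$.

By the basic covering theorem \cite[Theorem 1.2]{Hei01}, there is a disjoint subfamily $\{B_i\}_{i\in J}$ such that the balls $5B_i$, $i\in J$, cover all the $B_i$. For every $t$, the $s$-dimensional Hausdorff content of $E\cap u^{-1}(t)$ is at most
\[
g_\eps(t)=\sum_{i\in J}(10r_i)^s\,1_{I_i}(t).
\]
H\"older's inequality and \eqref{eq-pack} give
\[
\int g_\eps(t)\,dt=2\eta(30)10^s\sum_{i\in J}r_i^s\diam'E_i\leq2\eta(30)10^sM^{1/q'}\eps^{1/q}.
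\]
By Fatou's lemma, $\liminf_ng_{1/n}(t)=0$ for almost every $t$. A set of zero content has zero Hausdorff measure, so we are done.
\end{proof}

This gives a general criterion. Its hypothesis is closely related to the topological Hausdorff dimension of \cite{BBE15}.

\begin{thm}\label{thm-criterion}
Let $X$ have packing dimension at most $D<\infty$. Suppose there are distinct points $a,b\in X$ such that every closed set separating them has Hausdorff dimension at least $\sig>0$. Then $\sig<D$ and $\dimC(X)\geq D/(D-\sig)$.
\end{thm}

\begin{proof}
Let $d'$ be a quasi-symmetrically equivalent metric of finite Hausdorff dimension, for instance $d$ itself, and let $q>\max\{1,\dimH(X,d')\}$. Put $u=d'(a,\cdot)$. For $0<t<d'(a,b)$, the set $u^{-1}(t)$ separates $a$ from $b$. Proposition~\ref{prop-level} therefore gives $\sig\leq D(1-1/q)$. Hence $\sig<D$ and $q\geq D/(D-\sig)$. Since $D/(D-\sig)>1$, it follows that $\dimH(X,d')\geq D/(D-\sig)$.
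\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Proposition~\ref{prop-sep} with Theorem~\ref{thm-criterion}.
\end{proof}

\section{Building nearly extremal spaces}\label{sec-examples}

The two remaining metric theorems come from one construction. At every scale we double a circle into two rails, and connect the rails by occasional slanted rungs.

Fix an integer $k\geq3$ and a sequence $m_1,m_2,\ldots$ of positive multiples of $2k$. Let $\del_0=1$ and $\del_n=\del_{n-1}/m_n$. Let $\TT=\RR/8k\ZZ$, with its length metric $|t-t'|$, and define
\[
\tau(t)=\max\big\{0,\,1-\dist(t,\tfrac12+k\ZZ)\big\},\qquad\tau_n(t)=\del_n\tau(t/\del_n).
\]
The \emph{tracks of level $n$} are the three $1$-Lipschitz functions $0$, $\del_n$ and $\tau_n$ on $\TT$. The graph of $\tau_n$ has one tent in each period $k\del_n$. The two feet and the apex of each tent lie over points of $\del_n(\frac12+\ZZ)$. Set
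\[
X=\big\{(t,y_0,y_1,\ldots):t\in\TT,\ y_n\in\{0,\del_n,\tau_n(t)\}\text{ for all }n\big\},
\]
with the metric $d=\max\{|t-t'|,\sup_n|y_n-y_n'|\}$. This is a compact space of diameter $4k$.

We make paths in $X$ by moving $t$ at unit speed while each $y_n$ follows a track, changing track only where two tracks agree. Such paths are $1$-Lipschitz. The shape of the tents gives two rules.

\begin{enumerate}
\item[(T1)] While $t$ moves monotonically through a distance $(k+2)\del_n$, the coordinate $y_n$ can pass from any track to any other. Indeed, $t$ crosses the whole base of a tent.
\item[(T2)] If two tracks of level $n$ differ by $s<\del_n$ at $t$, then they agree at a point within $s$ of $t$.
\end{enumerate}

\begin{lem}\label{lem-ladder}
The space $X$ is path connected. For every $n\geq0$, any two points of an annulus $A(p,r,R)$ are joined by a path in
\[
A\big(p,\ \tfrac12\min\{r,\del_n\},\ 16k^2\max\{R,\del_n\}\big).
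\]
\end{lem}

\begin{proof}
First consider two points at distance at most $s$, lying over $t$ and $t'$. At each level $j$ choose tracks $f_j$ and $f_j'$ through them, so that $|f_j(t)-f_j'(t)|\leq2s$. Move the base point from $t$ backwards by $(k+2)s$, then forwards by $2(k+2)s$, and then to $t'$. During the forward sweep each $y_j$ can change from $f_j$ to $f_j'$, by (T1) if $\del_j\leq2s$ and by (T2) otherwise. The resulting path joins the two points and has length at most $(4k+9)s\leq7ks$. No change is needed at a level where $f_j=f_j'$.

Now let $x,x'\in A(p,r,R)$. Choose the constant track $c\in\{0,\del_n\}$ so that $|c-y_n(p)|\geq\del_n/2$. Starting from $x$, move $t$ monotonically through a distance $(k+2)\del_n$, setting off away from $t(p)$, and use (T1) to finish with $y_n=c$. After time $s$ the distance to $p$ is at least $r-s$. It is also at least $\min\{s,1\}$, because $s\leq k+2$ and $\TT$ has length $8k$. So it is always at least $\min\{r/2,1\}\geq\frac12\min\{r,\del_n\}$. Do the same from $x'$.

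Both of these paths stay within $R'=2k\max\{R,\del_n\}$ of $p$. By the first paragraph, their ends are joined by a path of length at most $14kR'$ on which $y_n=c$. That path stays at distance at least $\del_n/2$ from $p$, and at most $R'+7kR'\leq16k^2\max\{R,\del_n\}$.
\end{proof}

\begin{lem}\label{lem-count}
For each $n$, the space $X$ is covered by at most $8k(2+2/k)^n/\del_n$ sets of diameter at most $\del_n$.
\end{lem}

\begin{proof}
Cut $\TT$ at the points of $\del_n\ZZ$ into $8k/\del_n$ arcs. Given one such arc and a track at each level $j<n$, the points over the arc that lie on those tracks form a set of diameter at most $\del_n$.

Let $\chi_j$ be the indicator function of $\{\tau_j>0\}$. It has mean $2/k$, and is constant between consecutive points of $\frac12\del_j\ZZ\subset\del_n\ZZ$. Over each arc there are $2+\chi_j$ distinct tracks of level $j$. For $j'>j$, the period $k\del_{j'}$ of $\chi_{j'}$ divides $\del_j/2$, so the functions $\chi_j$ are independent. Hence $\prod_{j<n}(2+\chi_j)$ has mean $(2+2/k)^n$.
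\end{proof}

\begin{lem}\label{lem-doubling}
Suppose $m_n=m\geq8$ for all $n$, and let $1\leq\lambda\leq m$. Then every ball $B(p,R)$ in $X$ is covered by at most $243\lambda$ sets of diameter less than $R/\lambda$.
\end{lem}

\begin{proof}
The ball lies over $J=\{t:|t-t(p)|\leq R\}$, which we cut into at most $3\lambda$ arcs of length less than $R/\lambda$. Levels with $\del_n<R/\lambda$ can be ignored. At most three levels satisfy $R/\lambda\leq\del_n\leq8R$.

Suppose $\del_n>8R$, and fix a track $g$ of level $n$ through $p$. A track $f$ through another point of the ball differs from $g$ by at most $2R$ at $t(p)$. So either $f=g$ on $J$, or there is a foot or an apex within $2R$ of $t(p)$. For $n<n'$ the sets $\del_n(\frac12+\ZZ)$ and $\del_{n'}(\frac12+\ZZ)$ are at least $\del_{n'}/2$ apart. Hence the second alternative occurs for at most one level with $\del_n>8R$.

We therefore have to choose an arc, and a track at no more than four levels. This gives at most $3\lambda\cdot3^4$ sets.
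\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
The lower bound follows from Theorem~\ref{thm-main}. For the upper bound, put $k=\lfloor\log N\rfloor$ and $\beta=\log_2(N/243)$. Take $N$ so large that $k\geq3$ and $2^\beta\geq16k^2$. Let $m$ be the largest multiple of $2k$ with $m\leq(2L^2)^\beta/(32k^2)$. As $L\geq2$, we have
\[
m\geq\frac{(2L^2)^\beta}{64k^2}\geq4k^2\,2^\beta.
\]
Build $X$ with $m_n=m$ for all $n$, and give it the metric $d^{1/\beta}$. This is $N$-doubling, by Lemma~\ref{lem-doubling} with $\lambda=2^\beta$.

To see that it is $L$-annularly linearly connected, we must join any two points of the $d$-annulus $A(p,r,2^\beta r)$ inside $A(p,r/L^\beta,(2L)^\beta r)$. We may assume $r\leq4k$. Since $L^\beta\geq16k^2$, there is a largest $n\geq0$ with $\del_n\geq2r/L^\beta$. Then
\[
\del_n<\frac{2mr}{L^\beta}\leq\frac{(2L)^\beta r}{16k^2},
\qquad\text{and also}\qquad
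2^\beta r\leq\frac{(2L)^\beta r}{16k^2}.
\]
Lemma~\ref{lem-ladder} now provides the path.

Finally, $d$ is quasi-symmetrically equivalent to $d^{1/\beta}$, so Lemma~\ref{lem-count} gives
\[
C(L,N)-1\leq\dimH(X,d)-1\leq\frac{\log_2(2+2/k)}{\beta\log_2(2L^2)-\log_2(64k^2)}.
\]
As $N\to\infty$ we have $k\to\infty$, $\beta\sim\log_2N$ and $\log k=o(\beta)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Take $k=3$. Let $(m_n)$ be constant on consecutive blocks $n_{i-1}<n\leq n_i$, with every positive multiple of $6$ occurring as the value on infinitely many blocks. Make the blocks so long that $\log(1/\del_{n_{i-1}})=o(n_i)$.

For each positive multiple $M$ of $6$, define a homeomorphism $\phi_M$ of $[0,\infty)$ as follows. Let $\phi_M(s)=s$ for $s\geq1$, let
\[
\phi_M(\del_n)=\prod_{j=1}^n\frac1{\min\{m_j,M\}},
\]
and let $\log\phi_M$ be an affine function of $\log s$ on each interval $[\del_n,\del_{n-1}]$. The slopes lie in $(0,1]$, so $\phi_M(s)/s$ is non-increasing. Hence $d_M=\phi_M\circ d$ is a metric. Our example is $(X,d_6)$. Note that $\phi_6(\del_n)=6^{-n}$.

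Consider two points of a $d_6$-annulus $A(p,r,2r)$; here $r\leq12$. Let $n$ be largest with $6^{-n}\geq r/12$, so that $6^{-n}<r/2$. We have $\phi_6(cs)\leq c\phi_6(s)$ for $c\geq1$. So Lemma~\ref{lem-ladder} joins the two points in the $d_6$-annulus $A(p,r/24,288r)$. Thus $(X,d_6)$ is $144$-annularly linearly connected.

As a function of $\log\phi_6$, the function $\log\phi_M$ is piecewise affine, with slopes between $1$ and $\log M/\log6$. So $d_M$ is quasi-symmetrically equivalent to $d_6$. By Lemma~\ref{lem-count}, $(X,d_M)$ is covered by $24\cdot3^n/\del_n$ sets of diameter at most $\phi_M(\del_n)$. As $n$ runs through the ends of the blocks with value $M$, both $\log(1/\del_n)$ and $\log(1/\phi_M(\del_n))$ equal $n\log M+o(n)$. Therefore
\[
\dimH(X,d_M)\leq1+\frac{\log3}{\log M}.
\]
Taking $M=6$ gives $\dimH(X,d_6)<2$. Letting $M\to\infty$ gives $\dimC(X,d_6)\leq1$, and equality holds because $X$ is connected.
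\end{proof}

\section{Terminating hierarchies}\label{sec-groups}

Most of this section is spent proving a finiteness theorem.

\begin{thm}\label{thm-finite}
Let $G$ be a one-ended hyperbolic group with $\dimC(\bdry G)<2$. For each $b\geq0$, there are only finitely many conjugacy classes of one-ended quasiconvex subgroups $H\leq G$ with $\bb(H)\leq b$.
\end{thm}

The strict bound is necessary. The fundamental group of a closed hyperbolic $3$-manifold has conformal dimension two, and has subgroups of arbitrarily large finite index, all with $\bb=0$.

Fix $G$ as in Theorem~\ref{thm-finite}, and a finite generating set. Let $\Gamma$ be the Cayley graph with one oriented edge from $g$ to $ga$ for each generator $a$, so that $G$ acts freely on it. Write $|g|$ and $|e|$ for the distance of a vertex or an edge from the identity. Let $d$ be a visual metric on $\bdry G$, with $d(\xi,\zeta)$ comparable to $\theta^{(\xi|\zeta)}$, where $0<\theta<1$ and $(\xi|\zeta)$ is the Gromov product at the identity.

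Until Theorem~\ref{thm-finite} is proved, constants depend only on these choices and on the metric $\rho$ below. In particular, they do not depend on any subgroup.

The first lemma is the extension construction of Bourdon and Pajot~\cite{BP03}. We include the argument because we need a single majorant $w$.

\begin{lem}\label{lem-extend}
There are a metric $\rho$ on $\bdry G$, inducing the usual topology, and a function $w\in\ell^2(E(\Gamma))$ with the following property. For every $\xi\in\bdry G$ there is $u:G\to\RR$ such that $|\nabla u|\leq w$, and $u(g)\to\rho(\xi,\zeta)$ whenever $g\to\zeta\in\bdry G$.
\end{lem}

\begin{proof}
By (G4), there is an Ahlfors $Q$-regular metric $\rho$, quasi-symmetrically equivalent to $d$, with $Q<2$. For each $g\in G$ choose $\zeta_g\in\bdry G$ so that a geodesic ray from the identity to $\zeta_g$ passes uniformly close to $g$. Put $u(g)=\rho(\xi,\zeta_g)$. This has the required limits, since $\zeta_g\to\zeta$ when $g\to\zeta$.

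For a suitable constant $C$, the $d$-ball $B_g=B(\zeta_g,C\theta^{|g|})$ contains $\zeta_{g'}$ for every neighbor $g'$ of $g$. Let $r_g$ be its $\rho$-diameter, and set $w=r_g$ on the edges starting at $g$. Then $|\nabla u|\leq w$.

The balls $B_g$ with $|g|=n$ have uniformly bounded overlap. By quasi-symmetry, each contains a $\rho$-ball of radius comparable to $r_g$. So $\sum_{|g|=n}r_g^Q$ is bounded independently of $n$. Quasi-symmetries of compact connected spaces are H\"older \cite[Chapter 11]{Hei01}, so $\max_{|g|=n}r_g$ decays exponentially. As $Q<2$, we get $\sum_gr_g^2<\infty$.
\end{proof}

For a quasiconvex subgroup $H$ with limit set $\Lambda$, let $Z_H$ be the set of vertices that lie on a bi-infinite geodesic with both ends in $\Lambda$. The next proposition is the key estimate. Connectedness of $\Lambda$ is what makes its constant uniform.

\begin{prop}\label{prop-volume}
There is a constant $C$ such that every one-ended quasiconvex subgroup $H\leq G$ satisfies $|H\backslash Z_H|\leq C\,\bb(H)$.
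\end{prop}

\begin{proof}
Let $Y$ be the subgraph of $\Gamma$ spanned by a bounded neighborhood of $H$. By quasiconvexity we can take the neighborhood so large that $Y$ is connected and contains every geodesic ray from a point of $Z_H$ to a point of $\Lambda$. Its radius depends on $H$, but does not enter the estimates. The group $H$ acts freely and cocompactly on $Y$. Let $P$ be the projection in \eqref{eq-trace}.

Write $E_R(z)$ for the set of edges of $Y$ with both endpoints within $R$ of $z$. We claim that there are constants $R$ and $c>0$ with
\begin{equation}\label{eq-local}
\sum_{e\in E_R(z)}\|P1_e\|^2\geq c\qquad\text{for all }z\in Z_H.
\end{equation}
Translating by $z^{-1}$, and replacing $H$ by $z^{-1}Hz$, we may assume that $z$ is the identity.

\smallskip
\emph{A family of rays.}
There is a constant $d_0>0$ such that the ends of any bi-infinite geodesic through the identity are at least $d_0$ apart. So $\Lambda$ contains a point $\xi_0$ and a point at distance at least $d_0$ from it. Since $\Lambda$ is connected, for each $t\in[0,d_0]$ there is $\xi_t\in\Lambda$ with $d(\xi_0,\xi_t)=t$. Let $\gamma_t\subset Y$ be a geodesic ray from the identity to $\xi_t$.

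If $\gamma_t$ and $\gamma_{t'}$ share an edge $e$, then $|t-t'|\leq d(\xi_t,\xi_{t'})\leq C_1\theta^{|e|}$ for a constant $C_1$. So those $t$ for which $\gamma_t$ contains $e$ lie in an interval $I_e$ of length $C_1\theta^{|e|}$.

By compactness of $\bdry G$, there are constants $\kappa>0$ and $0<t_1\leq d_0/2$ such that $\rho\geq2\kappa$ whenever $d\geq d_0/2$, and $\rho\leq\kappa$ whenever $d\leq t_1$.

\smallskip
\emph{A lower bound on energy.}
Apply Lemma~\ref{lem-extend} with $\xi=\xi_0$, and restrict the resulting function $u$ to $Y$. Let $f$ be the sum of $u$ and any finitely supported function. Along $\gamma_t$, the values of $f$ tend to $\rho(\xi_0,\xi_t)$. The edges of $\gamma_t$ have $|e|=0,1,2,\ldots$, so the Cauchy--Schwarz inequality gives
\begin{align*}
|\rho(\xi_0,\xi_t)-f(1)|^2&\leq\Big(\sum_{e\subset\gamma_t}|\nabla f(e)|\Big)^2\\
&\leq\frac1{1-\theta}\sum_{e\in E(Y)}\theta^{-|e|}|\nabla f(e)|^2\,1_{I_e}(t).
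\end{align*}
The last expression is a measurable function of $t$, with integral at most $C_1\|\nabla f\|^2/(1-\theta)$. Whatever the value of $f(1)$, the first expression is at least $\kappa^2/4$ either on all of $[0,t_1]$ or on all of $[d_0/2,d_0]$. Hence
\[
\|\nabla f\|^2\geq\frac{(1-\theta)\kappa^2t_1}{4C_1}=:c_1^2.
\]
It follows that $\|P\nabla u\|=\dist(\nabla u,\CD_0)\geq c_1$.

\smallskip
\emph{Localizing.}
Choose $R$ so that $w$ has norm at most $c_1/2$ on the edges of $\Gamma$ that are not contained in the closed $R$-ball about the identity. Let $\omega$ equal $\nabla u$ on $E_R(1)$, and zero elsewhere. Then $\|\nabla u-\omega\|\leq c_1/2$, so
\[
\frac{c_1}2\leq\|P\omega\|\leq\sum_{e\in E_R(1)}w(e)\|P1_e\|\leq\|w\|\Big(\sum_{e\in E_R(1)}\|P1_e\|^2\Big)^{1/2}.
\]
This proves \eqref{eq-local}.

\smallskip
Now sum \eqref{eq-local} over representatives $z$ of $H\backslash Z_H$. The number $\|P1_e\|$ depends only on the $H$-orbit of $e$. As the action is free, each orbit is counted at most $v_R$ times, where $v_R$ is the number of vertices in a closed $R$-ball of $\Gamma$. By \eqref{eq-trace}, $c\,|H\backslash Z_H|\leq v_R\,\bb(H)$.
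\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Geodesics with a common endpoint eventually stay uniformly close. Any two geodesics with ends in $\Lambda$ either share an end, or each share one with a third such geodesic. So for a constant $R_0$, the $R_0$-neighborhood of $Z_H$ spans a connected subgraph $Z'$ of $\Gamma$.

If $\bb(H)\leq b$, then by Proposition~\ref{prop-volume} the quotient $H\backslash Z'$ has at most $V=v_{R_0}Cb$ vertices. Its fundamental group is generated by loops of length less than $2V$, and surjects onto $H$. Thus, for a vertex $z$ of $Z'$, the subgroup $z^{-1}Hz$ is generated by elements of word length less than $2V$. There are only finitely many such subgroups of $G$.
\end{proof}

We also need the following fact, due to Mihalik and Towle~\cite{MT94}.

\begin{lem}\label{lem-conj}
If $H$ is an infinite quasiconvex subgroup of a hyperbolic group and $gHg^{-1}\subset H$, then $gHg^{-1}=H$.
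\end{lem}

\begin{proof}
It suffices to find $n>0$ with $g^n\in H$, for then $H=g^nHg^{-n}\subset gHg^{-1}$. We may assume that $g$ has infinite order. The limit set $\Lambda$ of $H$ is closed, has at least two points, and satisfies $g\Lambda\subset\Lambda$. So it contains the attracting fixed point of $g$. By quasiconvexity, the positive powers of $g$ stay within a bounded distance of $H$. Two of them then lie in the same right coset of $H$, which gives $n$.
\end{proof}

We can now prove the results on groups stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm-access}]
Build a hierarchy as follows. If a group is neither finite nor one-ended, split it using (G1). If it is one-ended, is not virtually Fuchsian, and has a local cut point in its boundary, split it non-trivially using (G2). Otherwise it is terminal, and is of one of the three required types. All the groups that occur are quasiconvex.

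Suppose the hierarchy is infinite. By K\"onig's lemma it has an infinite branch, and this contains a strictly decreasing sequence $H_0>H_1>\cdots$ of one-ended groups. Each is quasiconvex in $H_0$, and
\[
\dimC(\bdry H_0)\leq\dimC(\bdry G)<2.
\]
By \eqref{eq-mono}, $\bb(H_i)\leq\bb(H_0)$ for all $i$. Theorem~\ref{thm-finite}, applied to $H_0$, shows that $H_i$ and $H_j$ are conjugate for some $i<j$. This contradicts Lemma~\ref{lem-conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-groups}]
Suppose $\dimC(\bdry G)=1$. Then $G$ is not virtually free. Take the hierarchy given by Theorem~\ref{thm-access}. If a terminal group $H$ had connected boundary with no local cut points, then (G3) and Theorem~\ref{thm-main} would give $\dimC(\bdry G)\geq\dimC(\bdry H)>1$. So every terminal group is finite or virtually Fuchsian.

The converse is due to Carrasco and Mackay. Repeated use of (G5) gives $\dimC(\bdry G)\leq\dimAR(\bdry G)\leq1$. Since $G$ is not virtually free, (G1) provides a one-ended quasiconvex subgroup, and so $\dimC(\bdry G)\geq1$.
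\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-converse}]
Take the hierarchy given by Theorem~\ref{thm-access}. Since $\dimAR(\bdry G)>1$, repeated use of (G5) gives an infinite terminal group $H$ with $\dimAR(\bdry H)=\dimAR(\bdry G)$. This group is not virtually Fuchsian, so its boundary is connected and has no local cut points. By (G4),
\[
\dimC(\bdry G)\leq\dimAR(\bdry H)=\dimC(\bdry H)\leq\dimC(\bdry G).\qedhere
\]
\end{proof}

\end{document}
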